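\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{question}[theorem]{Question}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cf}{\mathop{\rm cf}\nolimits}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cat}{{}^\frown}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}

\title{Large left exact functors without measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
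\maketitle

\begin{abstract}
Theorem: Relative to an inaccessible limit of measurable cardinals, it is
consistent that there is {\em no} measurable cardinal while some left exact
functor $\Set\to\Set$ is not accessible. It is also consistent that there is
{\em exactly one} measurable cardinal while some exact functor
$\Set\to\Set$ is not accessible.
\end{abstract}

In this paper we show that a left exact endofunctor of the category of sets can
be large, that is, not accessible, in a universe with no measurable cardinal.
Whether large left exact functors exist was left open by Trnkov\'a \cite{Trn}.
Reiterman \cite{Rei} built one from a proper class of measurable cardinals; his
functor also preserves all colimits below a prescribed size. Ad\'amek, Koubek
and Trnkov\'a \cite{AKT} showed that there is none if every uniform ultrafilter
is regular. These theorems leave open the converse of Reiterman's theorem: does a
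large left exact functor require a proper class of measurables? The answer is
no, both for left exact and for exact functors. In the first case no measurable
is needed and in the second one measurable is enough. The second number cannot be
lowered: Blass \cite{Blass} proved that if there is no measurable, every exact
endofunctor of $\Set$ is isomorphic to the identity.

The problem belongs to the study of size conditions in category theory. Several
such conditions are known to hold exactly when the measurables form a set.
Examples are the existence of a small dense subcategory of $\Set^{\rm op}$
\cite{Isbell} and the existence of a full embedding of every concrete category
into graphs \cite{PT}. With Blass's theorem, these make the converse of
Reiterman's theorem a natural guess. The problem also arises in topos theory,
since gluing two Grothendieck toposes along a left exact functor gives a
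Grothendieck topos only when the functor is accessible \cite[IV.9.5]{SGA}. We
show that the problem for all Grothendieck toposes is equivalent to the problem
for $\Set$. When $\Ord$ has the tree property, we identify the exact hypothesis:
it is a uniform bound on the cardinalities of ultrapowers. We do not know if this
characterization holds without the tree property.

Our functor, like Reiterman's, is a directed union of ultrapowers. He uses
ultrafilters of increasing completeness. We use ultrafilters which are highly
complete only {\em relative to one fixed ultrafilter} $D$, and we multiply them
over $D$. Such ultrafilters go back to Prikry \cite{Prikry}, who found
indecomposable ultrafilters on a singularized measurable, and to Silver
\cite{Silver}. Destroying all measurables by Prikry forcing is due to Magidor
\cite{Magidor}; we use the product version for a discrete set of measurables (see
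\cite{Fuchs}) and prove the properties we need.

Section~\ref{prelim} fixes terminology. Section~\ref{forcing} is a forcing
argument which produces the ultrafilters; it does not mention functors.
Section~\ref{three} compares three conditions. Subsection~\ref{conditions}
states them, Subsection~\ref{build} builds the large functor, and
Subsection~\ref{powers} relates it to the sizes of ultrapowers. In
Section~\ref{topos} we pass to toposes and, from a stronger hypothesis, remove the
inaccessible cardinals as well.

\section{Preliminaries}\label{prelim}

Functors on $\Set$ are classes, so we work in GBC, G\"odel--Bernays set theory
with global choice. This theory is conservative over ZFC and holds in
$(V_\delta,V_{\delta+1})$ for every inaccessible $\delta$. We use \cite{AR} for
accessible categories and \cite{Kan} for measurable cardinals.

\begin{definition}\label{bounded}
Let $F\colon\Set\to\Set$ be a functor.
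\begin{enumerate}
\item $F$ is {\em left exact} if it preserves finite limits, and {\em exact} if it
also preserves finite colimits.
\item $F$ is {\em bounded} by $\theta$ if for every set $X$ and every $x\in F(X)$
there are a set $S$ with $|S|<\theta$, a map $g\colon S\to X$ and $y\in F(S)$ with
$x=F(g)(y)$.
\item $F$ is {\em large} if it is bounded by no cardinal.
\end{enumerate}
\end{definition}

A left exact functor preserves injections. So for $S\subseteq X$ we regard $F(S)$
as a subset of $F(X)$, and in clause 2 we may take $S\subseteq X$.

\begin{observation}\label{acc}
A left exact $F\colon\Set\to\Set$ is accessible if and only if it is not large.
\end{observation}

Proof. Let $\theta$ be regular. Every set is the $\theta$-filtered union of its
subsets of size $<\theta$. So if $F$ preserves $\theta$-filtered colimits, it is
bounded by $\theta$. Conversely, suppose $F$ is bounded by $\theta$ and $X$ is the
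$\theta$-filtered colimit of the $X_i$. The inclusion of a subset of $X$ of size
$<\theta$ lifts to some $X_i$, so each element of $F(X)$ comes from some $F(X_i)$.
Suppose $x,x'\in F(X_i)$ have the same image in $F(X)$. Both lie in $F(S)$ for some
$S\subseteq X_i$ of size $<\theta$. There is an arrow $i\to j$ such that the image
of $S$ in $X_j$ maps injectively to $X$. Then $x$ and $x'$ have the same image in
$F(X_j)$. \done{acc}

\begin{definition}\label{ufs}
Let $U$ be an ultrafilter on $I$.
\begin{enumerate}
\item For $\pi\colon I\to B$, the {\em image} of $U$ is
$\pi_*U=\{E\subseteq B:\pi^{-1}[E]\in U\}$.
\item A function $f$ on $I$ {\em factors through $\pi$ modulo $U$} if $f$ agrees on
a set in $U$ with $g\circ\pi$, for some $g$.
\item $U$ is {\em uniform} if all its members have size $|I|$. It is
{\em $\nu$-decomposable} if some image of $U$ is a uniform ultrafilter on the
infinite cardinal $\nu$.
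\item $U$ is {\em $[\theta,\lambda)$-indecomposable} if every function from $I$ to a
set of size $<\lambda$ takes fewer than $\theta$ values on some set in $U$.
Equivalently, $U$ is $\nu$-decomposable for no $\nu$ with
$\theta\leq\nu<\lambda$.
\end{enumerate}
\end{definition}

\begin{observation}\label{ult}
The ultrapower functor $X\mapsto X^I/U$ preserves finite limits and finite
coproducts. If $U$ is $\theta$-complete and $\theta>\omega$, it preserves colimits
of diagrams with fewer than $\theta$ arrows. Each of these properties passes to
directed colimits of functors.
\end{observation}

Proof. The first sentence is immediate from \L o\'s's theorem. If $U$ is
$\theta$-complete, the functor also preserves unions, and so coproducts, of fewer
than $\theta$ sets. It preserves surjections and composition of relations. The
equivalence relation generated by a relation is a countable union of composites, so
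the functor preserves coequalizers. Finally, directed colimits in $\Set$ commute
with finite limits and with all colimits. \done{ult}

\section{Forcing construction of a class of ultrafilters}\label{forcing}

We define a property $\circledast(D)$. It says that $D$ has arbitrarily large
extensions which cannot be told apart from $D$ by functions with few values. We
then force this property while destroying measurable cardinals.

\begin{definition}[$\circledast(D)$]\label{star}
Let $D$ be an ultrafilter on an infinite cardinal $\theta$. A
{\em $\lambda$-extension} of $D$ is a triple $(I,U,\pi)$, where $U$ is an
ultrafilter on $I$ and $\pi\colon I\to\theta$, such that:
\begin{enumerate}[i)]
\item $\pi_*U=D$;
\item every $f\colon I\to\lambda$ factors through $\pi$ modulo $U$;
\item no member of $U$ has size $\leq\lambda$.
\end{enumerate}
$\circledast(D)$ denotes: $D$ has a $\lambda$-extension for every infinite cardinal
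$\lambda$.
\end{definition}

\begin{theorem}\label{force}
Let $\delta$ be the least inaccessible limit of measurable cardinals. Let $\theta$
be $\omega$ or the least measurable, and let $D$ be a non-principal
$\theta$-complete ultrafilter on $\theta$. There is a generic extension $V[G]$ in
which:
\begin{enumerate}
\item $\delta$ is inaccessible and $D$ is still a $\theta$-complete ultrafilter;
\item no uncountable cardinal below $\delta$, other than $\theta$, is measurable;
\item $\circledast(D)$ holds in $V[G]_\delta$.
\end{enumerate}
\end{theorem}

The proof takes the rest of this section. We use two classical facts \cite{Kan}.

\begin{fact}\label{classical}
\begin{enumerate}
\item (L\'evy--Solovay) Forcing of size $<\kappa$ neither creates nor destroys the
measurability of $\kappa$.
\item (Rowbottom) If $U$ is a normal measure on $\kappa$, every coloring of
$[\kappa]^2$ with fewer than $\kappa$ colors is constant on the pairs from some set
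in $U$.
\end{enumerate}
\end{fact}

\begin{notation}\label{kappas}
Let $\langle\kappa_\alpha:\alpha<\delta\rangle$ list the measurables between
$\theta$ and $\delta$ in increasing order, and fix a normal measure $U_\alpha$ on
$\kappa_\alpha$. Put $\sigma_\alpha=\sup(\{\theta\}\cup\{\kappa_\beta:\beta<\alpha\})$.
By the minimality of $\delta$, $\sigma_\alpha<\kappa_\alpha$. Let $K_\alpha$ be the
interval of ordinals $(\sigma_\alpha,\kappa_\alpha)$.
\end{notation}

\begin{definition}[$\PP$ Defined]\label{P}
A condition is a pair $p=(s,\langle A^p_\alpha:\alpha<\delta\rangle)$. The
{\em stem} $s$ is a finite subset of $\bigcup_\alpha K_\alpha$. Each
$A^p_\alpha\in U_\alpha$ is a subset of $K_\alpha$ lying above $s\cap K_\alpha$.

A condition $q$ with stem $t$ extends $p$ if $s\subseteq t$,
$t\setminus s\subseteq\bigcup_\alpha A^p_\alpha$, and
$A^q_\alpha\subseteq A^p_\alpha$ for all $\alpha$. The extension is {\em direct} if
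$t=s$. For $\nu\in A^p_\alpha$, the condition $p\cat\nu$ is obtained by adding
$\nu$ to the stem and removing the ordinals $\leq\nu$ from $A^p_\alpha$.
\end{definition}

Restricting coordinates gives $\PP=\PP_{<\gamma}\times\PP_{\geq\gamma}$ for each
$\gamma<\delta$, and $|\PP_{<\gamma}|\leq 2^{\sigma_\gamma}<\kappa_\gamma$.

\begin{observation}\label{basic}
Work in $\PP_{\geq\gamma}$ and let $\alpha\geq\gamma$.
\begin{enumerate}
\item Fewer than $\kappa_\gamma$ conditions with the same stem have a common direct
extension.
\item $\{p\cat\nu:\nu\in A^p_\alpha\}$ is predense below $p$.
\item Suppose that for each $\nu$ in some set in $U_\alpha$ we are given a condition
$p_\nu$ with stem $s\cup\{\nu\}$. Then there is a condition $p$ with stem $s$ such
that for every $\nu\in A^p_\alpha$, $p_\nu$ is defined and $p\cat\nu$ extends it.
\end{enumerate}
\end{observation}

Proof. For 1), intersect coordinatewise. For 2), extend any $q\leq p$ so that its
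stem has a new point in $K_\alpha$. If $\nu$ is the least such point, the result
extends $p\cat\nu$. For 3), there are fewer than $\kappa_\alpha$ possibilities for
$\langle A^{p_\nu}_\beta:\gamma\leq\beta<\alpha\rangle$. So this sequence is
constant for $\nu$ in some $H\in U_\alpha$, and we use it below $\alpha$. For
$\beta>\alpha$ let $A^p_\beta=\bigcap_{\nu\in H}A^{p_\nu}_\beta$. Let $A^p_\alpha$
consist of the points of $H\cap K_\alpha$ which lie above $s\cap K_\alpha$ and in the
diagonal intersection of the $A^{p_\nu}_\alpha$. \done{basic}

\begin{lemma}\label{prikry}
Let $p\in\PP_{\geq\gamma}$.
\begin{enumerate}
\item Every sentence of the forcing language of $\PP_{\geq\gamma}$ is decided by a
direct extension of $p$.
\item For every name $\dot\eta$ for an ordinal below $\delta$, there are
$\zeta<\delta$ and a direct extension of $p$ which forces $\dot\eta<\zeta$.
\end{enumerate}
\end{lemma}

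Proof. For 1), let $\mathcal S$ be the set of stems of conditions which decide the
sentence. For 2), let $\mathcal S$ be the set of stems of conditions which force some
bound $\zeta<\delta$. By Observation~\ref{basic}.1 it is enough to show that
$\mathcal S$ contains every stem. Clearly the conditions with stem in $\mathcal S$
are dense. Further:
\begin{center}
$(*)$\quad if $\{\nu\in K_\alpha:s\cup\{\nu\}\in\mathcal S\}\in U_\alpha$ for some
$\alpha$, then $s\in\mathcal S$.
\end{center}
To see this, choose witnesses $p_\nu$. In case 1) they decide the sentence in the
same way for a set of $\nu$ in $U_\alpha$. In case 2) the bounds they force have a
common bound below $\delta$, since $\delta$ is regular. Now apply clauses 3 and 2 of
Observation~\ref{basic}.

Suppose $s\notin\mathcal S$. Let $A_\alpha$ be the set of $\nu\in K_\alpha$ above
$s\cap K_\alpha$ such that for every stem $t\subseteq\nu$,
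$$s\cup t\notin\mathcal S\ \Longrightarrow\ s\cup t\cup\{\nu\}\notin\mathcal S.$$
By $(*)$ and normality, $A_\alpha\in U_\alpha$. Consider any extension of the
condition $(s,\langle A_\alpha\rangle)$. Adding its new points in increasing order,
we see that its stem is not in $\mathcal S$. This contradicts density.
\done{prikry}

Fix a generic $G\subseteq\PP$, and let $C$ be the union of the stems of its members.
Each $C\cap K_\alpha$ has order type $\omega$ and is cofinal in $\kappa_\alpha$.

\begin{notation}\label{split}
Let $\varphi$ be a sentence of the forcing language of $\PP$ and let
$r\in\PP_{<\gamma}$. We write $\varphi^r$ for the following sentence of the forcing
language of $\PP_{\geq\gamma}$: `$(r,q)$ forces $\varphi$ for some
$q\in\dot G_{\geq\gamma}$'. Thus $\varphi$ holds in $V[G]$ if and only if
$\varphi^r$ holds in $V[G_{\geq\gamma}]$ for some $r\in G_{<\gamma}$.
\end{notation}

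\begin{lemma}\label{preserve}
Every bounded subset of $\kappa_\gamma$ in $V[G]$ belongs to $V[G_{<\gamma}]$. Hence
each $\kappa_\gamma$ remains a cardinal. Clauses 1 and 2 of Theorem~\ref{force}
hold.
\end{lemma}

Proof. Let $\dot x$ name a subset of $\rho<\kappa_\gamma$. There are fewer than
$\kappa_\gamma$ sentences $(\xi\in\dot x)^r$ with $\xi<\rho$ and
$r\in\PP_{<\gamma}$. By Lemma~\ref{prikry}.1 and Observation~\ref{basic}.1, some
$q\in G_{\geq\gamma}$ decides them all. Then $x$ can be computed from $q$ and
$G_{<\gamma}$. Since $|\PP_{<\gamma}|<\kappa_\gamma$, it follows that
$\kappa_\gamma$ and $\delta$ are strong limit cardinals in $V[G]$. Taking
$\gamma=0$, we see that $D$ remains a $\theta$-complete ultrafilter and that no
cardinal below $\theta$ becomes measurable.

Let $\dot f$ name a function from $\rho<\delta$ to $\delta$, and choose $\gamma$
with $\rho<\kappa_\gamma$. For $\xi<\rho$ and $r\in\PP_{<\gamma}$, let
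$\dot\eta_{r,\xi}$ name the unique $\eta$ such that $(\dot f(\xi)=\eta)^r$, or $0$ if
there is none. By Lemma~\ref{prikry}.2 and Observation~\ref{basic}.1, some
$q\in G_{\geq\gamma}$ forces a single bound below $\delta$ for all the
$\dot\eta_{r,\xi}$. So $f$ is bounded and $\delta$ is inaccessible in $V[G]$.

Suppose $\theta<\kappa<\delta$ and $\kappa$ is measurable in $V[G]$. Then $\kappa$ is
inaccessible in $V$. It is not one of the $\kappa_\alpha$, which now have cofinality
$\omega$. By the minimality of $\delta$, it is not a limit of them. So
$\sigma_\alpha<\kappa<\kappa_\alpha$ for some $\alpha$, and
$|\PP_{<\alpha}|<\kappa$. By the first paragraph, the power set of $\kappa$ lies in
$V[G_{<\alpha}]$. It has size $<\kappa_\alpha$ there, so the measure on $\kappa$ lies
in $V[G_{<\alpha}]$ too. By Fact~\ref{classical}.1, $\kappa$ is measurable in $V$,
a contradiction. \done{preserve}

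It remains to find a $\lambda$-extension of $D$ for a given infinite
$\lambda<\delta$. We take $\theta$ many coordinates above $\lambda$, and in each we
use the ordinals below the first point of $C$.

\begin{notation}\label{blocks}
Fix $\gamma$ with $\lambda<\kappa_\gamma$. For $i<\theta$ let
$\alpha(i)=\gamma+1+i$, let $c_i=\min(C\cap K_{\alpha(i)})$ and let
$B_i=K_{\alpha(i)}\cap c_i$. Put $I=\bigcup_{i<\theta}B_i$ and let $\pi(\nu)=i$ for
$\nu\in B_i$. A {\em box} is a sequence $\langle A_i:i<\theta\rangle\in V$ with
$A_i\subseteq K_{\alpha(i)}$ and $A_i\in U_{\alpha(i)}$.
\end{notation}

\begin{claim}\label{const}
In $V[G]$ the following hold.
\begin{enumerate}
\item For every box, $|A_i\cap B_i|>\lambda$ for all but finitely many $i$.
\item For every $f\colon I\to\lambda$ there is a box such that $f$ is constant on
$A_i\cap B_i$ for all but finitely many $i$.
\end{enumerate}
\end{claim}

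Proof. 1) Every condition has a direct extension $p$ such that
$|A_i\cap\nu|\geq\kappa_\gamma$ for all $i<\theta$ and all
$\nu\in A^p_{\alpha(i)}$. Take such a $p\in G$. For all but finitely many $i$, the
stem of $p$ misses $K_{\alpha(i)}$, and then $c_i\in A^p_{\alpha(i)}$. Recall that
$\kappa_\gamma$ is a cardinal in $V[G]$.

2) Extend $f$ by zero to $\bigcup_iK_{\alpha(i)}$, and let $\dot f$ name the result.
Let $p$ be any condition, with stem $s$. Fix $i$ such that $s$ misses $K_\alpha$,
where $\alpha=\alpha(i)$, and let $s'$ be the part of $s$ above $\sigma_\alpha$.

For each $\nu'\in K_\alpha$, there are fewer than $\kappa_\alpha$ sentences
$$(\dot f(\nu)=\xi)^r\qquad(\nu\in K_\alpha\cap\nu',\ \xi<\lambda,\
r\in\PP_{<\alpha}).$$
By Lemma~\ref{prikry}.1 and Observation~\ref{basic}.1, some
$q_{\nu'}\in\PP_{\geq\alpha}$ with stem $s'\cup\{\nu'\}$ decides them all. For
$\nu<\nu'$ in $K_\alpha$, let
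$$e(\nu,\nu')=\{(r,\xi):q_{\nu'}\text{ forces }(\dot f(\nu)=\xi)^r\}.$$
The coloring $e$ has fewer than $\kappa_\alpha$ values. By Fact~\ref{classical}.2 it
has a constant value $e_i$ on the pairs from some $H\in U_\alpha$. By
Observation~\ref{basic}.3 there is $q^i\in\PP_{\geq\alpha}$ with stem $s'$ such that
$A^{q^i}_\alpha\subseteq H$ and $q^i\cat\nu'$ extends $q_{\nu'}$ for all
$\nu'\in A^{q^i}_\alpha$.

Since $\theta<\kappa_0$, there is one direct extension $p^*$ of $p$ whose part in
$\PP_{\geq\alpha(i)}$ extends $q^i$ for every such $i$. By density, we may assume
that $p^*\in G$. Let $A_i=A^{p^*}_{\alpha(i)}$.

Suppose $s$ misses $K_{\alpha(i)}$. Then $c_i\in A_i$ and $p^*\cat c_i\in G$, so
$q_{c_i}\in G_{\geq\alpha(i)}$. For $\nu\in A_i\cap B_i$ we have $e(\nu,c_i)=e_i$.
So by Notation~\ref{split}, $f(\nu)=\xi$ if and only if $(r,\xi)\in e_i$ for some
$r\in G_{<\alpha(i)}$. This condition does not involve $\nu$. \done{const}

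We can now finish the proof of Theorem~\ref{force}. In $V[G]$, let
$$U=\{S\subseteq I:\text{for some box, }\{i<\theta:A_i\cap B_i\subseteq S\}\in D\}.$$
Boxes are closed under coordinatewise intersection, so $U$ is a filter. Since $D$ is
non-principal, Claim~\ref{const}.1 shows that every member of $U$ has size
$>\lambda$. By Claim~\ref{const}.2, every $f\colon I\to\lambda$ agrees on a set in
$U$ with a function of $\pi$. Also $\pi^{-1}[E]\in U$ for each $E\in D$. Applying the
last two statements to characteristic functions, we see that $U$ is an ultrafilter.
So $(I,U,\pi)$ is a $\lambda$-extension of $D$, and it lies in $V[G]_\delta$.
\done{force}

\section{Three conditions and a large functor}\label{three}

In this section we place the existence of a large left exact functor between two
statements about ultrafilters. No forcing is used.

\subsection{Indecomposable ultrafilters}\label{conditions}

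\begin{definition}[The conditions]\label{ILS}
\begin{description}
\item[(I)] There is an infinite $\theta$ such that for every $\lambda>\theta$, some
$[\theta,\lambda)$-indecomposable ultrafilter has no member of size $<\lambda$.
\item[(L)] There is a large left exact functor $\Set\to\Set$.
\item[(S)] There is a class function $\Phi$ on the cardinals such that, for
arbitrarily large $\lambda$, some uniform ultrafilter $U$ on $\lambda$ satisfies
$|\mu^\lambda/U|\leq\Phi(\mu)$ for all cardinals $\mu$.
\end{description}
\end{definition}

We say {\em $\Ord$ has the tree property} if every tree of height $\Ord$ whose levels
are sets has a cofinal branch. This holds in $(V_\delta,V_{\delta+1})$ when $\delta$
is weakly compact.

\begin{theorem}\label{implications}
(I) implies (L), and (L) implies (S). If $\Ord$ has the tree property, then (L) and
(S) are equivalent.
\end{theorem}

The first implication follows from the next lemma and Theorem~\ref{functor}. The
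other two are Lemmas~\ref{LS} and~\ref{SL}. The main step of the next lemma is
Silver's theorem on finest partitions \cite{Silver}; we include its short proof.

\begin{lemma}\label{silver}
(I) holds if and only if $\circledast(D)$ holds for some $D$.
\end{lemma}

Proof. If $D$ is an ultrafilter on $\theta$ and $\circledast(D)$ holds, then
$\theta^+$ witnesses (I). Conversely, let $\theta$ witness (I). We may increase
$\theta$, so assume it is regular. Let $\lambda\geq2^\theta$, and let $U$ be a
$[\theta,\lambda^+)$-indecomposable ultrafilter on $I$ with no member of size
$\leq\lambda$. We show that some $\pi\colon I\to\theta$ satisfies clause ii) of
Definition~\ref{star}.

Suppose not. By induction on $\xi<\theta$ we choose a function $f_\xi$ on $I$, with
fewer than $\theta$ values, which does not factor modulo $U$ through
$h_\xi=\langle f_\eta:\eta<\xi\rangle$. This is possible. The map $h_\xi$ has at most
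$2^\theta$ values, so it has fewer than $\theta$ values on a set in $U$. By
assumption, some $f\colon I\to\lambda$ does not factor through it. We may change $f$
outside a set in $U$ so that it has fewer than $\theta$ values.

Now $h_\theta$ also has at most $2^\theta$ values, so it has fewer than $\theta$
values on some $Y\in U$. Since $\theta$ is regular, these values have distinct
restrictions to some $\xi<\theta$. Then $f_\xi$ is a function of $h_\xi$ on $Y$, a
contradiction.

So for each $\lambda$ some ultrafilter on $\theta$ has a $\lambda$-extension. There
is only a set of ultrafilters on $\theta$, and a $\lambda$-extension is also a
$\lambda'$-extension for $\lambda'<\lambda$. Hence one $D$ works for all $\lambda$.
\done{silver}

\subsection{A large functor from $\circledast(D)$}\label{build}

\begin{theorem}\label{functor}
Let $D$ be an ultrafilter on $\theta$ and assume $\circledast(D)$. Then there is a
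large functor $F\colon\Set\to\Set$ which preserves finite limits and finite
coproducts. If $\theta>\omega$ and $D$ is $\theta$-complete, then $F$ also preserves
colimits of diagrams with fewer than $\theta$ arrows.
\end{theorem}

Proof. A product of class many extensions of $D$ would contain class many
independent copies of $D$, and the resulting ultrapower of $\omega$ need not be a
set. So we identify all the copies.

\begin{construction}\label{con}
\begin{enumerate}[(a)]
\item By induction on $\beta\in\Ord$, put
$\rho_\beta=\theta+|\beta|+\sum_{\gamma<\beta}|I_\gamma|$ and choose a
$2^{\rho_\beta}$-extension $(I_\beta,W_\beta,\pi_\beta)$ of $D$.
\item For finite $u\subseteq\Ord$, let
$$J_u=\{(b,\langle t_\beta:\beta\in u\rangle):b<\theta,\ t_\beta\in I_\beta,\
\pi_\beta(t_\beta)=b\}.$$
We call $b$ the {\em base point}. Note that $|J_u|\leq\rho_\beta$ when
$u\subseteq\beta$.
\item Let $D_u$ be the filter on $J_u$ generated by the sets
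$\{b\in E\text{ and }t_\beta\in A_\beta\text{ for all }\beta\in u\}$, where $E\in D$
and $A_\beta\in W_\beta$. These sets are non-empty, since
$E\cap\bigcap_{\beta\in u}\pi_\beta[A_\beta]\in D$.
\item Let $F_u(X)=X^{J_u}/D_u$.
\end{enumerate}
\end{construction}

\begin{claim}\label{drop}
Let $\beta=\max u$, let $v=u\setminus\{\beta\}$, and let $|X|\leq\rho_\beta$. Every
$f\colon J_u\to X$ agrees on a set in $D_u$ with a function that factors through the
projection $J_u\to J_v$.
\end{claim}

Proof. For $t\in I_\beta$, let $g(t)$ be the function $y\mapsto f(y,t)$, defined on
the $y\in J_v$ with base point $\pi_\beta(t)$. There are at most $2^{\rho_\beta}$
partial functions from $J_v$ to $X$. By clause ii) of Definition~\ref{star}, there is
$A\in W_\beta$ on which $g(t)$ depends only on $\pi_\beta(t)$. If $(y,t)$ and
$(y,t')$ are in $J_u$, then $\pi_\beta(t)=\pi_\beta(t')$, as both equal the base
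point of $y$. So if also $t,t'\in A$, then $f(y,t)=f(y,t')$. \done{drop}

{\bf The functor.} By repeated use of Claim~\ref{drop}, every function from $J_u$ to
a set of size $\leq\theta$ agrees on a set in $D_u$ with a function of the base
point. Hence $D_u$ is an ultrafilter, and it is $\theta$-complete if $D$ is. For
$v\subseteq u$, the image of $D_u$ on $J_v$ contains the ultrafilter $D_v$, and so
equals it. Likewise the image of $D_u$ on $I_\beta$ is $W_\beta$, for $\beta\in u$.
So the projections induce a directed system of injective natural transformations
$F_v\to F_u$.

For an ordinal $\alpha$, let $F^\alpha$ be the colimit of the $F_u$ with
$u\subseteq\alpha$. If $|X|\leq\rho_\alpha$, then Claim~\ref{drop} lets us remove
from any $u$ its elements $\geq\alpha$, one at a time, starting with the largest.
Therefore $F^\alpha(X)\to F^{\alpha'}(X)$ is a bijection for all
$\alpha'\geq\alpha$. Let $F(X)$ be this eventual value. Then $F$ is a functor with
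values in $\Set$, and on any set of objects it agrees with $F^\alpha$ for all large
$\alpha$. By Observation~\ref{ult}, $F$ preserves the required limits and colimits.

\medskip
{\bf The functor is large.} Let $x_\beta\in F(I_\beta)$ be the class of the
projection $J_{\{\beta\}}\to I_\beta$. Suppose $x_\beta=F(g)(y)$, where
$g\colon S\to I_\beta$ and $y\in F(S)$. Represent $y$ by $h\colon J_u\to S$ with
$\beta\in u$. Then $g\circ h$ agrees with the $\beta$th coordinate on a set in $D_u$,
so $g[S]\in W_\beta$. By clause iii) of Definition~\ref{star},
$|S|>2^{\rho_\beta}$. Since $\beta$ is arbitrary, $F$ is large. \done{functor}

If there is a proper class of measurables, then $\circledast(D)$ holds for principal
$D$. So Reiterman's theorem is the case of Theorem~\ref{functor} in which the base is
trivial.

\subsection{Small ultrapowers}\label{powers}

The next lemma uses the approximation of left exact functors by reduced powers from
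\cite{Blass,AKT}.

\begin{lemma}\label{LS}
(L) implies (S).
\end{lemma}

Proof. Let $F$ be large and left exact, and put $\Phi(\mu)=|F(\mu)|$. Given an
infinite $\lambda$, choose a set $I$ and $x\in F(I)$ such that $x\notin F(S)$ for
every $S\subseteq I$ of size $<\lambda$. Since $F$ preserves finite intersections,
$\mathcal F=\{S\subseteq I:x\in F(S)\}$ is a filter. Since $F$ preserves equalizers,
two maps $f,g\colon I\to\mu$ agree on a set in $\mathcal F$ if and only if
$F(f)(x)=F(g)(x)$. So $|\mu^I/\mathcal F|\leq\Phi(\mu)$. Extend $\mathcal F$ to an
ultrafilter $U$ with no member of size $<\lambda$. Then $|\mu^I/U|\leq\Phi(\mu)$ for
all $\mu$, and the restriction of $U$ to a member of least size is uniform.
\done{LS}

\begin{lemma}\label{SL}
If $\Ord$ has the tree property, then (S) implies (L).
\end{lemma}

Proof. For each $\lambda$ as in (S), choose an ultrafilter $U_\lambda$. Replace its
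ultrapower functor by an isomorphic functor $F_\lambda$ on the full subcategory of
cardinals, such that each $F_\lambda(\mu)$ is a cardinal $\leq\Phi(\mu)$. Form the
tree whose $\gamma$th level consists of the restrictions to the cardinals below
$\gamma$ of the $F_\lambda$ with $\lambda\geq\gamma$. The bound $\Phi$ makes each
level a set. A cofinal branch gives a functor $F$ which agrees on each initial segment
with $F_\lambda$ for arbitrarily large $\lambda$. So $F$ is left exact.

If $F$ is large, we are done. Suppose $F$ is bounded by an infinite $\theta$. Given
$\mu\geq\theta$, choose $\lambda>\mu$ such that $F_\lambda$ and $F$ agree on the
cardinals $\leq\mu$. Then every $f\colon\lambda\to\mu$ agrees on a set in
$U_\lambda$ with a composite $\lambda\to\nu\to\mu$, where $\nu<\theta$. So
$U_\lambda$ is $[\theta,\mu^+)$-indecomposable, and it is uniform on $\lambda$. Thus
(I) holds, and (L) follows by Lemma~\ref{silver} and Theorem~\ref{functor}.
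\done{SL}

This completes the proof of Theorem~\ref{implications}.

\begin{remark}\label{donder}
Some large cardinal hypothesis is needed for the consistency of (L). Donder
\cite{Donder} proved that if there is no inner model with a measurable, then every
uniform ultrafilter $U$ on $\lambda$ is $(\omega,\lambda')$-regular for all
$\lambda'<\lambda$. Then $|\omega^\lambda/U|\geq2^{\lambda'}$, so (S) fails.
\end{remark}

\section{Passing to toposes and removing the inaccessibles}\label{topos}

We first check that (L) is the only obstruction for Grothendieck toposes. The case
of set-valued functors on presheaf categories is treated in \cite{AKT} under their
regularity hypothesis.

\begin{theorem}\label{toposes}
(L) holds if and only if some left exact functor between Grothendieck toposes is not
accessible.
\end{theorem}

Proof. One direction is Observation~\ref{acc}. For the other, assume (L) fails. We
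show in four steps that each left exact $H$ is accessible. We use that a right adjoint
between locally presentable categories is accessible \cite{AR}. We also use that
composites of accessible functors are accessible, as are finite limits of accessible
set-valued functors.

\smallskip
\underline{step 1:} $H\colon\Set/J\to\Set$, for a set $J$. Let
$\Delta\colon\Set\to\Set/J$ send $X$ to the projection $X\times J\to J$. Then
$H\Delta$ is left exact, and so accessible. An object $p\colon X\to J$ is, naturally,
the pullback of $\Delta p\colon\Delta X\to\Delta J$ along the diagonal
$1\to\Delta J$. So $H(X,p)$ is the fiber of $H\Delta(X)\to H\Delta(J)$ over a fixed
element, and $H$ is accessible.

\smallskip
\underline{step 2:} $H$ is a set-valued functor on the presheaves over a small
category with object set $J$. The restriction functor $L$ from presheaves to $\Set/J$
preserves limits, reflects isomorphisms, and has a right adjoint $R$. So each presheaf
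$X$ is, naturally, the equalizer of $RLX\rightrightarrows RLRLX$. By step 1, $HR$ is
accessible. Hence so is $H$, the equalizer of $HRL\rightrightarrows HRLRL$.

\smallskip
\underline{step 3:} $H\colon\mathcal E\to\Set$, for a Grothendieck topos
$\mathcal E$. Let $i$ be the inclusion of $\mathcal E$ in a presheaf category, with
left exact reflector $a$. By step 2, $Ha$ is accessible, and $H\cong(Ha)i$.

\smallskip
\underline{step 4:} $H\colon\mathcal E\to\mathcal E'$. Fix a set of generators $C$ of
$\mathcal E'$. By step 3, there is a regular $\kappa$ such that all the functors
$\mathcal E'(C,H-)$ and $\mathcal E'(C,-)$ preserve $\kappa$-filtered colimits. The
functors $\mathcal E'(C,-)$ jointly reflect isomorphisms, so $H$ preserves
$\kappa$-filtered colimits. \done{toposes}

The model of Section~\ref{forcing} has many inaccessible cardinals. To remove them we
use a theorem of Jirattikansakul, Oren and Rinot \cite{JOR}, in the following form.

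\begin{fact}\label{jor}
If a supercompact cardinal is consistent, then so is ZFC + GCH + `for every singular
$\lambda$ there is a uniform ultrafilter on $\lambda^+$ which is $\nu$-decomposable
for no regular $\nu$ with $\cf\lambda<\nu<\lambda$'.
\end{fact}

\begin{lemma}\label{fromjor}
Assume GCH and the statement quoted in Fact~\ref{jor}. Then (I) holds.
\end{lemma}

Proof. For each singular $\lambda$ of cofinality $\omega$, choose such an ultrafilter
$U_\lambda$. Let $\Gamma_\lambda$ be the set of $\nu$ for which $U_\lambda$ is
$\nu$-decomposable. The largest element of $\Gamma_\lambda$ is $\lambda^+$.

We first show that $\Gamma_\lambda$ is countable. If not, let
$\langle\nu_i:i<\omega_1\rangle$ list its first $\omega_1$ elements, with supremum
$\nu$. Since $\cf\nu=\omega_1$, we have $\nu^+<\lambda$. Combine maps witnessing the
$\nu_i$-decomposability into one map to $\prod_i\nu_i$, a set of size at most
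$2^\nu=\nu^+$. Every set in the image of $U_\lambda$ has size at least $\nu_i$ for
each $i$. So $U_\lambda$ is $\nu$-decomposable or $\nu^+$-decomposable. In the first
case it is $\omega_1$-decomposable. Both cases contradict the choice of $U_\lambda$.

Let $\nu_\xi(\lambda)$ be the $\xi$th element of $\Gamma_\lambda$, when this exists.
Since $\lambda^+\in\Gamma_\lambda$, there is a least $\xi<\omega_1$ such that the
$\nu_\xi(\lambda)$ are unbounded as $\lambda$ varies. Choose an infinite $\theta$
above all $\nu_\eta(\lambda)$ with $\eta<\xi$. Whenever $\nu_\xi(\lambda)>\theta$, the
ultrafilter $U_\lambda$ is $[\theta,\nu_\xi(\lambda))$-indecomposable and has no member
of size $<\nu_\xi(\lambda)$. So $\theta$ witnesses (I). \done{fromjor}

We collect the results.

\begin{conclusion}\label{main}
If an inaccessible limit of measurables is consistent, then each of 1 and 2 is
consistent with GBC. If a supercompact cardinal is consistent, then so is 3.
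\begin{enumerate}
\item There is no measurable cardinal, and some non-accessible functor $\Set\to\Set$
preserves finite limits and finite coproducts.
\item There is exactly one measurable cardinal $\theta$, and some non-accessible
functor $\Set\to\Set$ preserves finite limits and all colimits of diagrams with fewer
than $\theta$ arrows. In particular, this functor is exact.
\item GCH holds, there is no inaccessible cardinal, and some non-accessible functor
$\Set\to\Set$ preserves finite limits and finite coproducts.
\end{enumerate}
\end{conclusion}

Proof. For 1) and 2), take $(V[G]_\delta,V[G]_{\delta+1})$ from Theorem~\ref{force},
with $\theta=\omega$ and with $\theta$ the least measurable respectively. For 3), cut
the model of Fact~\ref{jor} at its least inaccessible, if it has one, expand it to a
model of GBC with the same sets, and apply Lemmas~\ref{fromjor} and~\ref{silver}. In
each case, finish with Theorem~\ref{functor} and Observation~\ref{acc}. \done{main}

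\begin{question}
\begin{enumerate}
\item Does (S) imply (L) in GBC alone? Does (L) imply (I)?
\item Can Conclusion~\ref{main}.3 be obtained from measurable cardinals instead of a
supercompact?
\end{enumerate}
\end{question}

\end{document}
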